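\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{On the classification of hyperovals with an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Payne showed in 1971 that a hyperoval in $\P^2(\F_q)$ admitting $q$ elations with a common axis is a translation hyperoval. We show that far less symmetry suffices. If $q=2^h$ with $h$ prime, then every hyperoval whose stabiliser has order divisible by $4$ is a translation hyperoval. For every $q\ge128$, the same holds for every hyperoval whose stabiliser in $\PGL_3(\F_q)$ has even order greater than $2q^{2/3}$. Both statements follow from a description of the groups of even order that can be the stabiliser of any other hyperoval. The main step is to prove that the elations of a hyperoval with a given axis, if there are any, form a field.
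\end{abstract}

\maketitle

\section{Introduction and results}

Let $q=2^h$. A \emph{hyperoval} in $\P^2(\F_q)$ is a set of $q+2$ points that meets every line in either no point or two points. The lines of the second kind are its \emph{secants}. Hyperovals have been classified only for $q\le 64$, the last case being due to Vandendriessche~\cite{Van2019}. We refer to~\cite[Chapter~8]{Hir1998} for background and to~\cite{Pen2003} for the known examples and their groups.

\begin{definition}
An \emph{o-polynomial} of $\F_q$ is a polynomial $f\in\F_q[x]$ of degree less than $q$ with $f(0)=0$ and $f(1)=1$ for which
\begin{equation}
\{(1,x,f(x)):x\in\F_q\}\cup\{(0,1,0),(0,0,1)\}   \label{eqn:hyperoval}
\end{equation}
is a hyperoval.
\end{definition}

Taking any four of its points as a frame puts a hyperoval into the form~\eqref{eqn:hyperoval}. If this can be done with $f(x)=x^{2^k}$, then we have a \emph{translation hyperoval}. A conic together with its nucleus is an example, and there are no other hyperovals for $q\le 8$. We therefore assume from now on that $q\ge 16$.

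Partial classifications usually restrict either the o-polynomial or the group. In the first direction, Caullery and Schmidt~\cite{CauSch2015} determined the o-polynomials of degree less than $\frac12q^{1/4}$. In the second, Payne~\cite{Pay1971} proved that a hyperoval admitting a group of $q$ elations with a common axis is a translation hyperoval, Korchm\'aros~\cite{Kor1978} studied hyperovals with a transitive group, and O'Keefe and Penttila~\cite{OKePen1994} characterised hyperovals by their stabilisers. The characterisations of this kind that we know of require a group whose order is about $q$ or larger.

Our main result assumes only that the hyperoval is preserved by an involution. There is no restriction on its o-polynomial.

\begin{theorem}
\label{thm:main}
Let $H$ be a hyperoval in $\P^2(\F_q)$ that is not a translation hyperoval, and suppose that its stabiliser $\Gamma$ in $\PGL_3(\F_q)$ has even order. Then one of the following holds.
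\begin{enumerate}
\item[(i)] $\Gamma$ fixes a secant of $H$ and $|\Gamma|$ divides $2r(r-1)$, where $\F_r$ is a subfield of $\F_q$ with $r\le q^{1/3}$.
\item[(ii)] $\Gamma$ is dihedral of order $2m$, where $m$ is odd and $3\le m\le 2\sqrt q+1$.
\item[(iii)] $h$ is even and $|\Gamma|$ is $18$ or $36$.
\item[(iv)] $\Gamma\cong\PGL_2(\F_r)$, where $q=r^d$ and $4\le r<d$.
\end{enumerate}
Moreover, if $h$ is odd, then $\Gamma$ has no element of order $4$.
\end{theorem}

The Payne and Adelaide hyperovals occur in~(i) with $|\Gamma|=2$, a family of Subiaco hyperovals occurs in~(ii) with $m=5$, and the Lunelli--Sce hyperoval in $\P^2(\F_{16})$ occurs in~(iii) with $|\Gamma|=36$.

If $h$ is an odd prime, then only $r=2$ is possible in~(i), and (iii) and~(iv) do not arise. Since $\PGL_3(\F_q)$ then has odd index in the full collineation group, we obtain the following.

\begin{corollary}
\label{cor:prime}
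If $h$ is prime, then every hyperoval in $\P^2(\F_{2^h})$ whose stabiliser has order divisible by $4$ is a translation hyperoval.
\end{corollary}

The Payne hyperovals show that $4$ cannot be replaced by $2$, and the Lunelli--Sce hyperoval shows that some condition on $h$ is needed. For arbitrary $h$, comparing the orders in Theorem~\ref{thm:main} gives our second corollary.

\begin{corollary}
\label{cor:large}
If $q\ge128$, then every hyperoval in $\P^2(\F_q)$ whose stabiliser in $\PGL_3(\F_q)$ has even order greater than $2q^{2/3}$ is a translation hyperoval.
\end{corollary}

Behind these results lies a statement about o-polynomials. Call $a\in\F_q$ a \emph{period} of $f$ if $f(x+a)=f(x)+f(a)$ for all $x\in\F_q$. If $a$ is a nonzero period, then we may replace $f(x)$ by $f(ax)/f(a)$, and so assume that $1$ is a period.

\begin{theorem}
\label{thm:periods}
Let $f$ be an o-polynomial of $\F_q$ having $1$ as a period. Then the periods of $f$ form a subfield $\F_r$ of $\F_q$, and $f$ induces an automorphism of $\F_r$. Either $r=q$ and $f(x)=x^{2^k}$ for some $k$, or $r\le q^{1/3}$.
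\end{theorem}

Payne's theorem is the case in which every element of $\F_q$ is a period. For prime $h$, Theorem~\ref{thm:periods} reaches the same conclusion from two nonzero periods.

These results fall short of a classification of all hyperovals with an involution. We do not determine the hyperovals in case~(i) with $r=2$ or in cases (ii) and~(iii). For composite $h$ we also cannot exclude case~(iv), or case~(i) with $r\ge4$, although no examples are known.

\section{Proof of Theorem~\ref{thm:periods}}

We write $\Tr$ for the trace from $\F_q$ to $\F_2$, and also for the polynomial $W+W^2+\dots+W^{q/2}$. We regard the points $(1,x,y)$ as the affine plane $\F_q^2$. Since $(0,1,0)$ and $(0,0,1)$ belong to~\eqref{eqn:hyperoval}, an o-polynomial permutes $\F_q$.

The only outside result needed in this section is the following part of Ball's theorem on directions.

\begin{lemma}[{\cite[Theorem~1.1]{Bal2003}}]
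\label{lem:Ball}
Let $r\ge4$ be a power of two and let $z:\F_r\to\F_r$ satisfy $z(0)=0$. If the quotients $(z(s)+z(s'))/(s+s')$, where $s\ne s'$, take at most $r/2$ values, then $z$ is additive.
\end{lemma}

Our starting point is that the periods of an o-polynomial correspond, by inversion, to the additive relations satisfied by its graph. The proof uses a product in the style of Segre's lemma of tangents. Sets whose polynomial has constant derivative, such as the set $S$ below, appear as Vandermonde sets in the work of G\'acs and Weiner~\cite{GacWei2003}.

\begin{proposition}
\label{pro:duality}
Let $f$ be an o-polynomial of $\F_q$ and let $a,b\in\F_q^*$. Then $f(x+a)=f(x)+b$ for all $x\in\F_q$ if and only if
\[
\Tr\big(x/a+f(x)/b\big)
\]
is constant on $\F_q$.
\end{proposition}

\begin{proof}
We use only that~\eqref{eqn:hyperoval} is a hyperoval, so we may replace $f(x)$ by $f(ax)/b$ and assume that $a=b=1$. Put $g(x)=f(x)+x$. Each affine line of slope $1$ meets the graph of $f$ in zero or two points, so $g$ is two-to-one onto a set $S$ of size $q/2$. Write
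\[
M(W)=\prod_{c\in S}(W+c).
\]
Let $c\in S$ and let $x_1$ and $x_2$ be its preimages under $g$. The slopes of the lines joining $(x_1,f(x_1))$ to the other points of the graph are distinct and nonzero, and so run through $\F_q^*$. Since the product of all elements of $\F_q^*$ is $1$, we have the polynomial identity
\[
\prod_{x\ne x_1}\big(f(x)+f(x_1)+Y(x+x_1)\big)=Y^{q-1}+1.
\]
Substitute $Y=1+Z$. The factor indexed by $x$ becomes $g(x)+c+Z(x+x_1)$, and comparing the coefficients of $Z$ gives
\begin{equation}
(x_1+x_2)\,M'(c)^2=1.   \label{eqn:difference}
\end{equation}
Now $f(x+1)=f(x)+1$ for all $x$ if and only if $x_1+x_2=1$ for every $c\in S$. By~\eqref{eqn:difference} and $\deg M'<|S|$, this holds if and only if $M'=1$.

If $\Tr(g(x))$ is constant, then $M$ equals $\Tr$ or $\Tr+1$, and so $M'=1$. Conversely, suppose that $M'=1$. Then $M=W+A^2$ for a polynomial $A$ of degree $q/4$. As $M$ divides $W^q+W$, it divides $(W^{q/2}+A)^2$. Since $M$ is square-free and monic of degree $q/2$, it follows that $M=W^{q/2}+A$. Hence
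\[
M^2+M=W^q+W={\Tr}^2+\Tr.
\]
Therefore $M$ equals $\Tr$ or $\Tr+1$, and $\Tr(g(x))$ is constant.
\end{proof}

Both conditions in Proposition~\ref{pro:duality} define additive groups, one in terms of $(a,b)$ and the other in terms of $(1/a,1/b)$. We exploit this through Hua's identity, following the known treatment of inverse-closed additive subgroups of fields~\cite{GolGurSmaZel2006},~\cite{Mat2007}.

\begin{proposition}
\label{pro:field}
Let $f$ be an o-polynomial of $\F_q$ having $1$ as a period. Then the periods of $f$ form a subfield $\F_r$, and the restriction $\sigma$ of $f$ to $\F_r$ is an automorphism with fixed field $\F_2$. Moreover, if $T$ is the trace from $\F_q$ to $\F_r$, then
\begin{equation}
T(f(x))=\sigma(T(x))\quad\text{for all $x\in\F_q$}.   \label{eqn:relative}
\end{equation}
\end{proposition}

\begin{proof}
In the ring $\F_q\times\F_q$, consider the additive subgroups
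\begin{align*}
G&=\{(a,f(a)):\text{$a$ is a period of $f$}\},\\
G^*&=\{(\alpha,\beta):\text{$\Tr(\alpha x+\beta f(x))$ is constant}\}.
\end{align*}
Since $f$ is a permutation, all nonzero elements of $G$ and $G^*$ are units. By Proposition~\ref{pro:duality}, inversion is a bijection between these two sets of units. In particular, $|G|=|G^*|$ and both groups contain $1$.

Let $u\in G-\{0,1\}$. Then $u^{-1}+1\in G^*$, so $u/(u+1)\in G$. Adding $1$ gives $1/(u+1)\in G$. Thus $u+1\in G^*$, and so $u\in G^*$. Hence $G=G^*$, and $G$ contains the inverses of its nonzero elements. For nonzero $u,v\in G$ with $uv\ne1$, Hua's identity
\[
u^2v=u+\big(u^{-1}+(u+v^{-1})^{-1}\big)^{-1}
\]
shows that $u^2v\in G$. This is trivially true for the remaining $u,v\in G$. Taking $v=1$, we see that squaring permutes $G$. Therefore $G$ is closed under multiplication, and so is a field.

The two coordinate projections map $G$ isomorphically onto the subfield $\F_r$ with $r=|G|$. Thus $G=\{(a,\sigma(a)):a\in\F_r\}$ for an automorphism $\sigma$. Since the line $y=x$ contains only two points of the graph of $f$, the fixed field of $\sigma$ is $\F_2$.

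Finally, let $\tr$ be the trace from $\F_r$ to $\F_2$. For $a\in\F_r^*$, Proposition~\ref{pro:duality} and $f(0)=0$ give
\[
0=\Tr\big(x/a+f(x)/\sigma(a)\big)=\tr\bigg(\frac{\sigma(T(x))+T(f(x))}{\sigma(a)}\bigg),
\]
which implies~\eqref{eqn:relative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
By Proposition~\ref{pro:field}, it only remains to exclude $q=r^2$. Suppose that $q=r^2$, so that $r\ge4$, and choose $\omega\in\F_q$ with $T(\omega)=1$. The kernel of $T$ is $\F_r$, so~\eqref{eqn:relative} shows that
\[
f(\omega s+a)=\omega\,\sigma(s)+z(s)+\sigma(a)\quad\text{for all $s,a\in\F_r$},
\]
where $z:\F_r\to\F_r$ satisfies $z(0)=0$. Let $s,s'\in\F_r$ be distinct, and put $e=s+s'$ and $\eta=(z(s)+z(s'))/\sigma(e)$.

Suppose that $\tr(\eta)=0$. Since $\sigma$ has fixed field $\F_2$, we have $\eta=u+\sigma(u)$ for some $u\in\F_r$. Let $P$ be the point of the graph of $f$ above $\omega s'$. The points above $\omega s'+e$ and $\omega s+eu$ are
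\[
P+(e,\sigma(e))\quad\text{and}\quad P+(\omega+u)(e,\sigma(e)),
\]
respectively. We thus have three collinear points of the hyperoval, a contradiction.

Hence $\tr(\eta)=1$ for all distinct $s$ and $s'$. By Lemma~\ref{lem:Ball}, applied to $z\circ\sigma^{-1}$, the function $z$ is additive. Then $f$ is additive, so every element of $\F_q$ is a period, contradicting $r<q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first collect some standard results. Two distinct hyperovals share at most $(q+2)/2$ points, because a point that lies on only the first is on $(q+2)/2$ secants of the second. We also need Dickson's list of the subgroups of $\PGL_2(\F_q)$.

\begin{lemma}[{\cite[II.8.27]{Hup1967}}]
\label{lem:Dickson}
A subgroup of $\PGL_2(\F_q)$ of order divisible by $4$ either fixes a point of $\P^1(\F_q)$ or is conjugate to $\PGL_2(\F_s)$ for a subfield $\F_s$ of $\F_q$.
\end{lemma}

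The next lemma is a case of Weil's bound~\cite{Wei1948} (see also~\cite{Wan1997}), in which the $L$-function has degree at most~$2$.

\begin{lemma}
\label{lem:Weil}
Let $D\in\F_q[X]$ be a square-free quadratic, let $\chi$ be a character of the unit group of $\F_q[X]/(D)$, and let $\kappa\in\F_q^*$. Then
\[
\Bigg|\sum_{t\in\F_q,\;D(t)\ne0}\chi(X+t)\,(-1)^{\Tr(\kappa t)}\Bigg|\le2\sqrt q.
\]
\end{lemma}

From now on, $H$ and $\Gamma$ are as in Theorem~\ref{thm:main}. Every involution in $\PGL_3(\F_q)$ is an elation, and lifts to a transvection in $\SL_3(\F_q)$. We call a line $\ell$ an \emph{axis} if it is the axis of an involution in $\Gamma$. We then write $\Gamma_\ell$ for its stabiliser in $\Gamma$, and $G_\ell$ for the group of elations in $\Gamma$ with axis $\ell$. The following facts are elementary and largely well known.

\begin{lemma}
\label{lem:elations}
\hfill
\begin{enumerate}
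\item[(a)] $\Gamma$ contains no nontrivial homology.
\item[(b)] Every axis is a secant, and the centre of an involution in $\Gamma$ is not in $H$.
\item[(c)] Distinct involutions in $\Gamma$ have distinct centres. If they commute, then they have the same axis.
\item[(d)] If $\ell$ is an axis and $r=|G_\ell|$, then $|\Gamma_\ell|$ divides $2r(r-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial homology has odd order, and its nontrivial orbits consist of at least three collinear points. This proves~(a).

Let $\tau\in\Gamma$ be an involution. Its centre is collinear with $P$ and $\tau(P)$ for every $P\in H$, and so is not in $H$. Suppose that the axis misses $H$, and take it as the line at infinity. Horizontal and vertical lines meet $H$ in an even number of points, so the points of $H$ sum to zero. But $\tau$ is a translation by some $v\ne0$, and $H$ splits into $q/2+1$ pairs, each with sum $v$. Since $q/2+1$ is odd, this is a contradiction, which proves~(b).

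Two involutions with the same centre interchange the two points of $H$ on every secant through the centre other than their axes. They therefore agree on a frame, and so are equal. Commuting elations with distinct axes both have the common point of the axes as centre. This proves~(c).

By~(a), the kernel of the action of $\Gamma_\ell$ on $\ell$ is $G_\ell$. The subgroup of $\Gamma_\ell/G_\ell$ fixing both points of $H\cap\ell$ has index at most $2$ and acts semiregularly on the other points of $\ell$. It permutes the $r-1$ centres of the involutions in $G_\ell$, and (d) follows.
\end{proof}

Let $\ell$ be an axis and let $\tau\in G_\ell$ be an involution. Take as a frame the two points of $H\cap\ell$, a further point of $H$, and its image under $\tau$. Then $H$ has the form~\eqref{eqn:hyperoval} with $\ell$ at infinity, $\tau$ is the translation by $(1,1)$, and $G_\ell$ consists of the translations by $(a,f(a))$, where $a$ is a period of $f$. Since $H$ is not a translation hyperoval, Theorem~\ref{thm:periods} shows that
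\begin{equation}
\text{$|G_\ell|$ is the order of a subfield of $\F_q$, and $|G_\ell|\le q^{1/3}$}.   \label{eqn:G}
\end{equation}
Moreover, by Proposition~\ref{pro:duality},
\begin{equation}
\Tr(x+y)=0\quad\text{for every affine point $(x,y)$ of $H$}.   \label{eqn:trace}
\end{equation}
This already gives the last assertion of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:order_4}
If $\Gamma$ has an element of order $4$, then $h$ is even.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$ have order $4$, and use the above coordinates for $\tau=g^2$. Then $g$ fixes $\ell$. If $g$ fixed both points of $H\cap\ell$, then it would act trivially on $\ell$ and be an elation. Hence $g(x,y)=(\alpha y+c,\beta x+c')$, and $g^2=\tau$ means that
\[
\alpha\beta=1\quad\text{and}\quad\alpha c'+c=\beta c+c'=1.
\]
Thus $\alpha=\beta=1$ and $c+c'=1$. So $g$ adds $1$ to $x+y$, and~\eqref{eqn:trace} gives $\Tr(1)=0$.
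\end{proof}

Next we record how two involutions $\tau$ and $\tau'$ with distinct axes $\ell$ and $\ell'$ multiply. Write their lifts as $1+v\otimes\varphi$ and $1+v'\otimes\varphi'$, where the linear forms $\varphi$ and $\varphi'$ define $\ell$ and $\ell'$. The product of the lifts has determinant $1$ and fixes a vector spanning $\ell\cap\ell'$. Taking its trace, we find that its eigenvalues are
\begin{equation}
1,\ \lambda,\ \lambda^{-1},\quad\text{where}\quad\lambda+\lambda^{-1}=\varphi(v')\,\varphi'(v).   \label{eqn:eigenvalues}
\end{equation}
We have $\lambda\ne1$. Otherwise $\tau$ and $\tau'$ would generate a $2$-group, and Lemma~\ref{lem:elations}(c), applied to a central involution of this group, would give $\ell=\ell'$. Hence the three eigenvalues are distinct, and the order of $\tau\tau'$ equals the order of $\lambda$, which is odd.

It remains to prove that one of (i)--(iv) holds. We distinguish two cases, according to whether or not some axis belongs to more than one involution.

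\begin{proposition}
\label{pro:one}
If $|G_\ell|=2$ for every axis $\ell$, then {\rm(i)}, {\rm(ii)}, or {\rm(iii)} holds.
\end{proposition}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $\Gamma$, and let $\tau$ be an involution in its centre, with axis $\ell$. The centraliser of $\tau$ lies in $\Gamma_\ell$, whose order divides $4$ by Lemma~\ref{lem:elations}(d). By Lemma~\ref{lem:elations}(c), $P$ has only one involution, and so is cyclic. By Burnside's theorem, $P$ has a normal complement $K$ in $\Gamma$. Since $\tau$ centralises no nontrivial element of $K$, it inverts every element of $K$, and $K$ is abelian. Put $m=|K|$.

First suppose that $K$ has no element of order greater than $3$. An elementary abelian $3$-subgroup of $\PGL_3(\F_q)$ has order at most $9$, and for odd $h$ the Sylow $3$-subgroups are cyclic. If $m=1$, then (i) holds with $r=2$. If $m=3$, then $P$ acts faithfully on $K$, and (ii) holds. If $m=9$, then (iii) holds.

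Now let $g\in K$ have order greater than $3$. Then $g$ is the product of the involutions $\tau$ and $\tau g$, so it has a lift with eigenvalues as in~\eqref{eqn:eigenvalues}, where $\lambda^3\ne1$. Hence the centraliser of $g$ is diagonal with respect to an eigenbasis over $\overline{\F}_q$. The involution $\tau$ interchanges the eigenspaces for $\lambda$ and $\lambda^{-1}$ and inverts $K$, so $K$ consists of elements $\operatorname{diag}(1,\mu,\mu^{-1})$. In particular, $K$ is cyclic. The group $\Gamma$ permutes the three eigenspaces with kernel $K$, so $|P|=2$ and $\Gamma$ is dihedral of order $2m$.

To bound $m$, choose coordinates $(w,x,y)$ over $\F_q$ in which the eigenspace for $1$ is spanned by $(1,0,0)$, the other two eigenspaces lie in $w=0$, and
\[
\tau(w,x,y)=(w,x+y,y).
\]
The latter two eigenspaces are then given by $x/y=t_0$ and $x/y=t_0+1$, where $t_0$ is a root of some $D=X^2+X+\delta$ in $\F_q[X]$. Identify $(x,y)$ with the element $x+yX$ of $R=\F_q[X]/(D)$, which has norm
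\[
Q(x,y)=x^2+xy+\delta y^2.
\]
Then $K$ fixes $w$ and acts on $R$ as multiplication by a group of $m$ elements of norm $1$. This group embeds in $R^*/\F_q^*$.

The axis $\ell$ is the line $y=0$. The linear form in~\eqref{eqn:trace} is invariant under $\tau$, so in the present coordinates~\eqref{eqn:trace} says that there is some $c\in\F_q^*$ for which $\Tr(cw/y)$ is constant on $H-\ell$.

Suppose that $H$ has a point $(1,x,y)$ for which $\nu=Q(x,y)$ is neither $0$ nor $c^2$. Its orbit under $K$ lies in $H$, and $Q$ takes the value $\nu$ at each point of the orbit. At least $m-1$ of these points have $y\ne0$. For such a point put $t=x/y$. Then $1/y^2=D(t)/\nu$, and therefore
\[
\Tr(c/y)=\Tr(c^2/y^2)=\Tr(\kappa t)+\Tr(c^2\delta/\nu),\quad\text{where}\quad\kappa=c^2/\nu+c/\sqrt\nu.
\]
Our assumption on $\nu$ gives $\kappa\ne0$. Thus $\Tr(\kappa t)$ is constant on the set of those $t$ for which $X+t$ lies in a certain coset of $K$ in $R^*/\F_q^*$, and this set has at least $m-1$ elements. The indicator function of a coset is an average of characters with coefficients of absolute value $1$. Hence Lemma~\ref{lem:Weil} gives $m-1\le2\sqrt q$, and (ii) holds.

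If there is no such point, then every point of $H$ lies on the conic $Q=c^2w^2$, on the line $w=0$, or on the line pair $Q=0$. The conic then contains at least $q-4$ points of $H$. Since $q-4>(q+2)/2$, the hyperoval $H$ is this conic together with its nucleus, contrary to our hypothesis.
\end{proof}

\begin{proposition}
\label{pro:many}
If $|G_\ell|\ge4$ for some axis $\ell$, then {\rm(i)} or {\rm(iv)} holds.
\end{proposition}

\begin{proof}
Put $r=|G_\ell|$. By~\eqref{eqn:G}, we have $q=r^d$ with $d\ge3$. If $\Gamma$ fixes $\ell$, then (i) holds by Lemma~\ref{lem:elations}(d). So suppose that the orbit $\mathcal L$ of $\ell$ under $\Gamma$ has more than one line.

We first show that any two lines of $\mathcal L$ meet in a point of $H$. We may assume that one of them is $\ell$. Call the other $\ell'$, and fix an involution $\tau'\in G_{\ell'}$. As $\tau$ runs through $G_\ell$, the quantity $\varphi(v')\varphi'(v)$ in~\eqref{eqn:eigenvalues} depends additively on $\tau$ and vanishes only for the identity. Since $r\ge4$, we can choose $\tau$ such that this quantity is not in $\F_2$. Then $g=\tau\tau'$ has odd order $n\ge5$. Every nontrivial power of $g$ has the same fixed points as $g$, so the number of fixed points of $g$ in $H$ is congruent to $q+2$ modulo $n$. If $\lambda\notin\F_q$, then $n$ divides $q+1$ and $\ell\cap\ell'$ is the only fixed point, so it lies in $H$. If $\lambda\in\F_q$, then $n$ divides $q-1$, so all three fixed points lie in $H$. In both cases $\ell\cap\ell'\in H$.

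By Lemma~\ref{lem:elations}(b), the line $\ell'$ therefore contains no centre of an involution in $G_\ell$, and so has $r$ images under $G_\ell$. Thus $\mathcal L$ cuts out on $H$ at least five pairs of points, any two of which intersect. These pairs must have a common point $O\in H$, which is fixed by $\Gamma$.

By Lemma~\ref{lem:elations}(a) and~(b), the group $\Gamma$ acts faithfully on the lines through $O$. It fixes none of them, since $G_\ell$ fixes only $\ell$. By Lemma~\ref{lem:Dickson}, it acts as a conjugate of $\PGL_2(\F_s)$ for some $s$. An involution in $\Gamma$ fixes exactly one line through $O$, namely its axis, and so $s=r$.

It remains to show that $r<d$. Write $H$ in the form~\eqref{eqn:hyperoval} such that $O=(0,0,1)$ and the lines joining $O$ to $(0,1,0)$, $(1,0,0)$, and $(1,1,1)$ belong to $\mathcal L$, the first being $\ell$. Label the line joining $O$ to $(1,t,f(t))$ by $t$. Then $\Gamma$ induces $\PGL_2(\F_r)$ on the labels, and the periods of $f$ are the elements of $\F_r$. The element of $\Gamma$ that induces $t\mapsto1/t$ is determined by its action on the frame, and interchanges the first two coordinates. Hence
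\[
f(1/t)=f(t)/t\quad\text{for all $t\in\F_q^*$}.
\]
Restricting to $\F_r$, we find that the automorphism in Proposition~\ref{pro:field} is $\sigma(a)=\sqrt a$. Put $\Delta(t)=f(t)+\sqrt t$. For $a\in\F_r$ and $t\in\F_q^*$ we then have
\[
\Delta(t+a)=\Delta(t),\qquad\Delta(1/t)=\Delta(t)/t,\qquad T(\Delta(t))=0,
\]
the last by~\eqref{eqn:relative}. Consequently,
\[
T\bigg(\frac{\Delta(t)}{t+a}\bigg)=T\bigg(\Delta\Big(\frac1{t+a}\Big)\bigg)=0\quad\text{for all $a\in\F_r$ and $t\in\F_q-\F_r$}.
\]

Suppose that $r\ge d$, and let $t$ generate $\F_q$ over $\F_r$. For $d$ distinct values of $a\in\F_r$, the elements $1/(t+a)$ are linearly independent over $\F_r$, because a relation among them would give a nonzero polynomial of degree less than $d$ with root $t$. They therefore form a basis of $\F_q$ over $\F_r$, and so $\Delta(t)=0$. Fewer than $2\sqrt q$ elements of $\F_q$ lie in a proper subfield, and $q\ge64$. Hence $H$ shares more than $(q+2)/2$ points with the translation hyperoval given by $x^{q/2}$, and so equals it. This contradiction shows that $r<d$, and (iv) holds.
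\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:order_4} and Propositions~\ref{pro:one} and~\ref{pro:many}.

\end{document}
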